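\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainlem}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\del}{\partial}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The local structure of generalized complex branes]{A short proof of the local structure theorem for generalized complex branes}
\author{Claude}
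\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Bailey's theorem that, after a local $B$-transform, an even-dimensional generalized complex brane becomes a holomorphic coisotropic submanifold of a holomorphic Poisson manifold. We use no Nash--Moser iteration. Nor do we assume the local classification of generalized complex structures, which comes out as the case of a one-point brane. Solving one elliptic system makes the ambient structure real analytic. A holomorphic flow then produces a symplectic manifold whose Lagrangian sections give holomorphic gauges, and Darboux's theorem supplies a section adapted to the brane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Coisotropic branes entered symplectic geometry through the work of Kapustin and Orlov \cite{KO} on the A-model. Gualtieri \cite{Gualtieri2011} placed them in \emph{generalized complex geometry}, where one definition covers them together with Lagrangian and complex submanifolds. It also covers the holomorphic coisotropic submanifolds of a holomorphic Poisson manifold.

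Bailey \cite{Bailey2017} proved that, locally and in even dimension, every brane is of this last kind. His argument builds on his local classification of generalized complex structures \cite{Bailey2013}, which rests on a Nash--Moser iteration over shrinking polydiscs. To accommodate a brane, he runs that iteration again with a $\bar\del$-homotopy operator and smoothing operators that respect the brane. He expressed the hope for an easier method in \cite[Section 1]{Bailey2013}. The later neighbourhood theorem of Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCvdLD} also relies on Nash--Moser iteration, and we know of no earlier proof of the brane theorem, or of the local classification, that avoids it.

This paper gives such a proof. The rank-$0$ statement is Theorem \ref{main}, and the higher-rank statement is Corollary \ref{higher}. We use no result of \cite{Bailey2013} or \cite{Bailey2017}. The outside ingredients are classical: Schauder theory, the analyticity of solutions of analytic elliptic systems, the Newlander--Nirenberg theorem, and Darboux's theorem.

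A gauge in which the structure is holomorphic must solve an overdetermined system. We begin by asking only for a gauge in which it is \emph{real analytic}. This is a determined elliptic problem, which the ordinary implicit function theorem solves. The brane plays no part in that step and remains merely smooth. It is dealt with afterwards, by finite-dimensional symplectic geometry.

\subsection{Analyticity, Morita equivalence, and earlier work}

The passage to an analytic gauge adapts Malgrange's proof of the Newlander--Nirenberg theorem \cite{Malgrange}, with $B$-transforms added to the changes of coordinates. Weinstein \cite{Weinstein} proposed studying analytic complex Dirac structures by complexifying them and integrating the result. The explicit local integration that we use is the holomorphic version of a construction of Frejlich and M\u{a}rcu\c{t} \cite{FM}, which extends one of Crainic and M\u{a}rcu\c{t} \cite{CM}.

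The resulting manifold plays the role of the Morita equivalence between a generalized complex manifold and a holomorphic Poisson manifold in the work of Bailey and Gualtieri \cite{BG}. Its Lagrangian sections are analogues of the brane bisections of Bischoff, Gualtieri and Zabzine \cite{BGZ}. A description of branes by Lagrangians in a Morita equivalence was announced in \cite[Section 1.1]{Bailey2017}, and branes are studied through the symplectic groupoid in \cite{BischoffGualtieri}. Our contribution is to build the equivalence directly from an analytic gauge, before any holomorphic gauge is known, and to deduce the local form from it. No knowledge of groupoids is needed below.

\section{Generalized complex geometry and branes}

We fix conventions, for which the general reference is \cite{Gualtieri2011}. All data are $C^\infty$ unless we say otherwise. We write $\alpha|_S$ for the pullback of a form $\alpha$ to a submanifold $S$.

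Let $H$ be a closed real $3$-form on $M$. The bundle $\TT M=TM\oplus T^*M$ carries the projection $\rho$ to $TM$, the pairing $\pair{X+\xi,Y+\eta}=\xi(Y)+\eta(X)$, and the bracket
\[
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi+\iota_X\iota_YH .
\]

\begin{defn}
A \emph{generalized complex structure} is an orthogonal endomorphism $\II$ of $\TT M$ with $\II^2=-1$ whose $+i$-eigenbundle $L$ is involutive. Equivalently, it is an involutive maximal isotropic subbundle $L\subset\TT_\C M$ with $L\cap\bar L=0$.
\end{defn}

A real $2$-form $B$ acts by the \emph{$B$-transform} $e^B(X+\xi)=X+\xi+\iota_XB$. This takes a generalized complex structure $L$ with twist $H$ to the structure $e^BL$ with twist $H+dB$.

\begin{example}[Holomorphic Poisson]
Let $\pi:T^*_{1,0}\to T_{1,0}$ be a holomorphic Poisson structure on a complex manifold. Then
\begin{equation}\label{Lpi}
L_\pi=T_{0,1}\oplus(1+\pi)T^*_{1,0}
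\end{equation}
is a generalized complex structure with $H=0$.
\end{example}

\subsection{Generalized complex branes}

\begin{defn}
A \emph{rank-$0$ brane} is a submanifold $S\subset M$ with a real $2$-form $F$ such that $dF=H|_S$ and the \emph{generalized tangent bundle}
\[
\tau=\{X+\xi\in TS\oplus T^*_SM \;:\; \xi|_S=\iota_XF\}
\]
is $\II$-invariant. Here $T^*_SM$ denotes the cotangent bundle of $M$ over the points of $S$.
\end{defn}

The transform $e^B$ replaces $F$ by $F+B|_S$, and $F=0$ means that $\tau=TS\oplus N^*S$. If $\dim_\R M=2n$, then $L$ has complex rank $2n$ and $\ell=\tau_\C\cap L$ has complex rank $n$. The bracket makes $\ell$ a complex Lie algebroid over $S$. A \emph{higher-rank brane} is a rank-$0$ brane together with a complex vector bundle over $S$ carrying a flat $\ell$-connection.

We will recognize the local form by the following well-known criterion.

\begin{lem}\label{recognize}
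Suppose that $H=0$, that $M$ is a complex manifold, and that $T_{0,1}\subset L$. Then $L=L_\pi$ for a holomorphic Poisson structure $\pi$. If $(S,0)$ is a brane, then $S$ is a complex coisotropic submanifold.
\end{lem}

\begin{proof}
We have $L\subset T_{0,1}^\perp=T_\C\oplus T^*_{1,0}$ and $L\cap T_{1,0}\subset L\cap\bar L=0$. So $L$ has the form \eqref{Lpi}, and $\pi$ is skew because $L$ is isotropic. (This much is pointwise linear algebra.) For holomorphic $f$, the bracket
\[
[\del/\del\bar z^j,(1+\pi)df]=[\del/\del\bar z^j,\pi df]
\]
lies in $L\cap T_{1,0}=0$, so $\pi$ is holomorphic. For holomorphic $f$ and $g$,
\[
[(1+\pi)df,(1+\pi)dg]=[\pi df,\pi dg]+d\{f,g\},
\]
and the fact that this lies in $L$ is the Jacobi identity.

Both $\tau$ and $TM$ are $\II$-invariant, hence so is $TS=\tau\cap TM$. Thus $S$ is complex. If $\eta\in N^*_{1,0}S\subset\tau_\C$, then the $\bar L$-component of $\eta=(1+\pi)\eta-\pi\eta$ is $-\pi\eta$. It lies in $\tau_\C$, so $\pi\eta$ is tangent to $S$.
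\end{proof}

\subsection{Two classical theorems}

Let $\Delta$ be a real scalar elliptic operator on $\R^m$, homogeneous of order two with constant coefficients. We will meet two systems of the form
\begin{equation}\label{system}
\Delta u=A(x,u,Du)\,D^2u+A_0(x,u,Du)
\end{equation}
for a vector-valued function $u$.

\begin{thm}[Elliptic regularity; \cite{Morrey1958}, {\cite[\S\S6.7--6.8]{Morrey1966}}]\label{regularity}
Let $u$ be a $C^{2,1/2}$ solution of \eqref{system} near $0$. Suppose that $A(0,u(0),Du(0))=0$, so that the system is elliptic along $u$ near $0$. If $A$ and $A_0$ are smooth, then $u$ is smooth near $0$. If they are real analytic, then $u$ is real analytic near $0$.
\end{thm}

The second theorem is the Newlander--Nirenberg theorem \cite{NN}, applied on the local leaf space of a foliation.

\begin{thm}[Complex Frobenius; \cite{Nirenberg}]\label{frobenius}
Let $C$ be a manifold and $K\subset T_\C C$ an involutive subbundle of corank $r$ with $K+\bar K=T_\C C$. Near any point there is a submersion $q=(q^1,\dots,q^r)$ to $\C^r$ such that $K=\bigcap_i\ker dq^i$.
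\end{thm}

\section{Statement of the theorem}

\begin{thm}[Bailey {\cite[Theorem 3.1]{Bailey2017}}]\label{main}
Let $(S,F)$ be a rank-$0$ brane in a generalized complex manifold $(M,H,L)$, with $\dim_\R S$ even, and let $p\in S$. On some neighbourhood of $p$ in $M$ there are a real $2$-form $B$, a complex structure, and a holomorphic Poisson structure $\pi$ such that
\[
H+dB=0,\qquad e^BL=L_\pi,\qquad e^B\tau=TS\oplus N^*S,
\]
and $S$ is a complex coisotropic submanifold.
\end{thm}

The proof has four steps.
\begin{enumerate}
\item Make $L$ real analytic by a $B$-transform and a choice of coordinates (Section \ref{sec:analytic}).
\item Complexify $L$ and use a flow to construct a manifold $G$ with a closed complex $2$-form $\Omega$ and maps $M\xleftarrow{\;s\;}G\xrightarrow{\;t\;}\C^n$ (Section \ref{sec:flow}). A section $\sigma$ of $s$ for which $\sigma^*\Omega$ is real and $t\circ\sigma$ is a chart will put $L$ in the form \eqref{Lpi}.
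\item Prove the theorem at the single point $p$ (Section \ref{sec:linear}). The parity hypothesis enters here.
\item Choose $\sigma$, first over $S$ and then over $M$, so that $\sigma^*\Omega$ restricts to $F$ on $S$ (Section \ref{sec:proof}).
\end{enumerate}

\section{The gauge condition and real analyticity}\label{sec:analytic}

\begin{prop}\label{analytic}
Let $L$ be a generalized complex structure with $H=0$, and let $p\in M$. Near $p$ there are a closed real $2$-form $B$ with $B_p=0$ and smooth coordinates in which $e^BL$ has a real analytic frame.
\end{prop}

We may take $M$ to be open in $\R^m$ and $p=0$. Sections of $\TT_\C M$ are then vector-valued functions, on which vector fields act componentwise. Expanding the definition of the bracket gives
\begin{equation}\label{flat}
\pair{[f,g],h}=\pair{\rho(f)g,h}-\pair{\rho(g)f,h}+\pair{\rho(h)f,g}.
\end{equation}

Let $e_1,\dots,e_m$ be a basis of the fibre $L_0$, and let $e^1,\dots,e^m$ be the dual basis of $\bar L_0$. We regard these as constant sections, and put
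\[
X_a=\rho(e_a),\qquad \Delta=\sum_a\bar X_aX_a .
\]
The operator $\Delta$ is real. It is elliptic, because a real covector that kills every $X_a$ lies in $L_0^\perp=L_0$, hence in $L_0\cap\bar L_0=0$.

Near $0$ the bundle $L$ has a unique frame
\[
f_a=e_a+\sum_b\epsilon_{ab}\,e^b,\qquad \epsilon_{ab}=-\epsilon_{ba},\quad \epsilon(0)=0.
\]
By \eqref{flat}, involutivity says that $\rho(f_a)\epsilon_{bc}+\rho(f_b)\epsilon_{ca}+\rho(f_c)\epsilon_{ab}=0$. This is the Maurer--Cartan equation
\begin{equation}\label{MC}
X_a\epsilon_{bc}+X_b\epsilon_{ca}+X_c\epsilon_{ab}=Q_{abc}(\epsilon,D\epsilon),
\end{equation}
where $Q_{abc}$ is bilinear with constant coefficients.

\begin{lem}\label{gauge lemma}
Suppose that, for some smooth function $\chi$,
\begin{equation}\label{gauge}
\sum_a\bar X_a\epsilon_{ab}=X_b\chi\qquad(b=1,\dots,m).
\end{equation}
Then $\epsilon$ is real analytic near $0$.
\end{lem}

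\begin{proof}
Apply $\bar X_a$ to \eqref{MC} and sum over $a$. The second and third terms give $-X_bX_c\chi+X_cX_b\chi=0$, so
\[
\Delta\epsilon_{bc}=\sum_a\bar X_a\,Q_{abc}(\epsilon,D\epsilon).
\]
This is a system \eqref{system} with polynomial coefficients, in which $A$ is a linear function of $\epsilon$ alone. Since $\epsilon(0)=0$, Theorem \ref{regularity} applies.
\end{proof}

To arrange \eqref{gauge} we need the standard local solvability of elliptic systems.

\begin{lem}\label{solvable}
If $A$ and $A_0$ are smooth near $(0,0,0)$ and $A(0,0,0)=0$, then \eqref{system} has a smooth solution near $0$ with $u(0)=0$ and $Du(0)=0$.
\end{lem}

\begin{proof}
Put $u(x)=\delta w(x/\delta)$. For $\delta>0$ the system becomes
\[
\mathcal F(\delta,w):=\Delta w-A(\delta x,\delta w,Dw)\,D^2w-\delta A_0(\delta x,\delta w,Dw)=0 .
\]
On the closed unit ball, let $\mathcal X$ be the space of $w\in C^{2,1/2}$ with $w(0)=0$ and $Dw(0)=0$. Near $(0,0)$, $\mathcal F$ is a $C^1$ map $\R\times\mathcal X\to C^{0,1/2}$, with $\mathcal F(0,0)=0$ and $\del_w\mathcal F(0,0)=\Delta$. This operator has a bounded right inverse: solve the Dirichlet problem and subtract the first-order Taylor polynomial at $0$. The implicit function theorem therefore gives a solution for small $\delta>0$. It is smooth near $0$ by Theorem \ref{regularity}.
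\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Let $v=(v_1,\dots,v_m)$ be a $\C^m$-valued function with $v(0)=0$ and $Dv(0)=0$. Define a real vector field $Z$, a real $1$-form $\zeta$, a local diffeomorphism $\phi$, and a generalized complex structure $L^v$ by
\[
Z+\zeta=\sum_a\bigl(v_ae^a+\overline{v_ae^a}\bigr),\qquad \phi(x)=x+Z(x),\qquad L^v=e^{-d\zeta}\phi^*L .
\]
Then $L^v_0=L_0$, so $L^v$ is described by a matrix $\epsilon^v$ as above, and $\epsilon^v$ satisfies \eqref{MC}.

The fibre $L^v_x$ is the image of $L_{\phi(x)}$ under a linear map that depends only on $Dv(x)$. Hence
\[
\epsilon^v(x)=\mathcal E\bigl(\epsilon(x+Z(x)),Dv(x)\bigr)
\]
for a fixed smooth function $\mathcal E$ defined near $(0,0)$. To first order in $Dv$, that linear map sends $e_a$ to $e_a+[Z+\zeta,e_a]$. So by \eqref{flat},
\begin{align*}
\mathcal E(0,Dv)_{ab}&=\pair{[Z+\zeta,e_a],e_b}+O(|Dv|^2)\\
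&=X_bv_a-X_av_b+O(|Dv|^2).
\end{align*}

Now consider the system of $m$ equations in the $m$ unknowns $v_b$,
\begin{equation}\label{v equation}
\sum_a\bar X_a\epsilon^v_{ab}-X_b\sum_a\bar X_av_a=0 .
\end{equation}
By the chain rule it is quasilinear of second order, with coefficients that are smooth functions of $(x,v,Dv)$. At $(x,v,Dv)=(0,0,0)$ its second-order part is
\[
\sum_a\bar X_a(X_bv_a-X_av_b)-X_b\sum_a\bar X_av_a=-\Delta v_b .
\]
Lemma \ref{solvable} thus gives a smooth solution with $v(0)=0$ and $Dv(0)=0$. Equation \eqref{v equation} is the gauge condition \eqref{gauge} for $\epsilon^v$, with $\chi=\sum_a\bar X_av_a$. So $\epsilon^v$ is real analytic by Lemma \ref{gauge lemma}. Take $\phi^{-1}$ as the coordinate chart and $B=-(\phi^{-1})^*d\zeta$.
\end{proof}

\section{The holomorphic flow}\label{sec:flow}

Suppose now that $H=0$ and that $L$ has a real analytic frame $f_1,\dots,f_m$ near $0\in\R^m$. Replace $x$, $\del/\del x^i$ and $dx^i$ by $z\in\C^m$, $\del/\del z^i$ and $dz^i$. The $f_a$ then span a holomorphic bundle $\hat L$ near $0\in\C^m$, which agrees with $L$ at real points. It is again maximal isotropic and involutive, since these conditions are analytic identities. Until Section \ref{sec:mainlem} we work in the holomorphic category.

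On $\C^m\times\C^m$, with coordinates $(z,u)$ and projection $\hat s(z,u)=z$, let
\[
\DD=\{V+\hat s^*\xi\;:\;\hat s_*V+\xi\in\hat L\}.
\]
This bundle is framed by the $f_a$ and the $\del/\del u^a$, so it is isotropic and involutive. It has the tautological section
\[
f=\sum_au^af_a=X+\theta,
\]
with vector part $X$ and $1$-form part $\theta$. Since $X$ vanishes at the origin, its flow $\phi_r$ is defined near the origin for $0\le r\le1$. Following \cite{FM}, put
\[
\hat t=\hat s\circ\phi_1,\qquad \Omega_r=-\int_0^r\phi_{r'}^*\,d\theta\;dr',\qquad \hat\Omega=\Omega_1 .
\]
The holomorphic $2$-form $\hat\Omega$ is closed.

\begin{lem}\label{flow}
If $\hat t_*V=0$, then $V+\iota_V\hat\Omega\in\DD$.
\end{lem}

\begin{proof}
For a section $w=Y+\eta$, let $\Psi_rw=e^{\Omega_r}\phi_r^*w$. Then
\[
\frac{d}{dr}\Psi_rw=\Psi_r\bigl(\Lie_Xw-\iota_Yd\theta\bigr)=\Psi_r[f,w].
\]
If $w_i$ is a frame of $\DD$, then $[f,w_i]=\sum_jc_{ij}w_j$. So at each point the vectors $\Psi_rw_i$ satisfy the linear equation $\frac{d}{dr}\Psi_rw_i=\sum_j(c_{ij}\circ\phi_r)\Psi_rw_j$, and their span does not depend on $r$. Thus $e^{\hat\Omega}\phi_1^*\DD=\DD$. If $\hat t_*V=0$, then $(\phi_1)_*V\in\ker\hat s_*\subset\DD$. Hence $V\in\phi_1^*\DD$, and $e^{\hat\Omega}V\in\DD$.
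\end{proof}

We also need $\hat t_*$ and $\hat\Omega$ at the origin. Write $\sum_au^af_a(0)=X_u+\theta_u$, so that $u$ parametrizes $L_0$. At the origin $(\phi_r)_*(Y,u)=(Y+rX_u,u)$, and $d\theta$ takes the value $\theta_u(Y')-\theta_{u'}(Y)$ on the vectors $(Y,u)$ and $(Y',u')$. Therefore
\begin{equation}\label{origin}
\begin{aligned}
\hat t_*(Y,u)&=Y+X_u,\\
\hat\Omega\bigl((Y,u),(Y',u')\bigr)&=\theta_{u'}\bigl(Y+\tfrac12X_u\bigr)-\theta_u\bigl(Y'+\tfrac12X_{u'}\bigr).
\end{aligned}
\end{equation}

\subsection{The restriction, and the Main Lemma}\label{sec:mainlem}

Assume in addition that $m=2n$ and that, at the one point $p=0$,
\begin{equation}\label{at p}
L_p=T_{0,1}\oplus(1+\pi)T^*_{1,0}
\end{equation}
for some complex structure on $T_pM$ and some skew map $\pi$. In this subsection $T_{1,0}$, $T_{0,1}$ and $T^*_{1,0}$ denote vector spaces attached to that complex structure. In particular $\C^m=T_pM\otimes\C=T_{1,0}\oplus T_{0,1}$.

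\begin{mainlem}\label{main lemma}
There are a manifold $G$ of real dimension $4n$ with a base point $o$, a submersion $s:G\to M$ with $s(o)=p$, a map $t=(t^1,\dots,t^n):G\to T_{1,0}\cong\C^n$, and a closed complex $2$-form $\Omega$ on $G$, with the following properties.
\begin{enumerate}
\item[(a)] If $V\in T_\C G$ and $dt^j(V)=0$ for all $j$, then $\iota_V\Omega=s^*\xi$ for a unique covector $\xi$, and $s_*V+\xi\in L$.
\item[(b)] There is an identification $T_oG=T_pM\oplus T^*_{1,0}$ under which $s_*(Y,\eta)=Y$, $t_*(Y,0)=Y^{1,0}$, and
\[
\Omega\bigl((Y,\eta),(Y',\eta')\bigr)=\eta'(Y)-\eta(Y')+\eta'(\pi\eta).
\]
In particular, $\Omega_o$ is complex bilinear and nondegenerate on this complex vector space.
\end{enumerate}
\end{mainlem}

\begin{proof}
Near the origin $o$, define
\[
G=\{(x,u)\in\R^m\times\C^m\;:\;\hat t(x,u)\in T_{1,0}\},
\]
and let $s$, $t$ and $\Omega$ be the restrictions of $\hat s$, $\hat t$ and $\hat\Omega$. By \eqref{origin}, the linearized equation of $G$ is $Y^{0,1}+X_u^{0,1}=0$. Since $T_{0,1}\subset L_p$, the map $u\mapsto X_u^{0,1}$ is onto $T_{0,1}$. So near $o$, $G$ is a manifold of dimension $4n$ and $s$ is a submersion. By \eqref{at p}, $T_oG$ consists of the pairs $(Y,u)$ with $Y$ real and
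\[
X_u+\theta_u=-Y^{0,1}+\pi\eta+\eta,\qquad\eta\in T^*_{1,0}.
\]
Substituting this into \eqref{origin} proves (b).

For (a), let $V'=\sum_idz^i(V)\,\del/\del z^i+\sum_adu^a(V)\,\del/\del u^a$ be the $(1,0)$-part of $V$ in $\C^m\times\C^m$. A holomorphic form has the same contraction with $V'$ as with $V$. The $T_{1,0}$-components of $\hat t$ are killed by $V$ by hypothesis, and its $T_{0,1}$-components vanish identically on $G$. So $\hat t_*V'=0$. By Lemma \ref{flow}, $\iota_{V'}\hat\Omega=\hat s^*\xi$ with $\hat s_*V'+\xi\in\hat L$. Restricting to $G$, where $z=x$ is real, gives $\iota_V\Omega=s^*\xi$ and $s_*V+\xi\in L$. The covector $\xi$ is unique because $s$ is a submersion.
\end{proof}

\begin{example}
For the complex structure of $\C^n$ with a constant frame, $G$ is the holomorphic cotangent bundle, $s=t$ is its projection, and $\Omega$ is the canonical form up to sign. The sections on which $\Omega$ is real are locally the forms $i\del h$ with $h$ real. They produce the familiar $B$-transforms $i\del\bar\del h$.
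\end{example}

\section{The linear case}\label{sec:linear}

Let $V$ be a real vector space and $\II$ an orthogonal complex structure on $V\oplus V^*$. Let $S\subset V$ be a subspace with a $2$-form $F$ whose generalized tangent space $\tau$ is $\II$-invariant, and let $N^*S=\tau\cap V^*$ be the annihilator of $S$. The following statement is Bailey's \cite[Section 6]{Bailey2017}, and the proof is a shortened form of his.

\begin{prop}\label{linear}
If $\dim_\R S$ is even, there is a $2$-form $B$ on $V$ with $B|_S=F$ whose graph is $\II$-invariant.
\end{prop}

\begin{proof}
Let $U_1\subset\tau$ be maximal among invariant subspaces with $U_1\cap N^*S=0$. We claim that $\tau=U_1\oplus N^*S$. The codimension of this sum in $\tau$ is $\dim S-\dim U_1$, which is even. So if the claim fails, there are independent real linear forms $\lambda,\mu$ on $\tau$ that vanish on the sum. For every $x\in\tau$,
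\[
\lambda(x)\,\mu(\II x)=\mu(x)\,\lambda(\II x),
\]
since otherwise we could add $x$ and $\II x$ to $U_1$. The polynomial $\lambda$ does not divide $\mu$, so it divides $\lambda\circ\II$. Thus $\lambda\circ\II$ is a real multiple of $\lambda$, contradicting $\II^2=-1$. This proves the claim, and with it $\rho(U_1)=S$.

On the complex vector space $U_1^\perp/U_1$ the pairing is the real part of a nondegenerate Hermitian form, and the complex subspace $\tau/U_1$ is its own orthogonal. It therefore has a complex isotropic complement. Let $U\subset U_1^\perp$ be the preimage of that complement. Then $U$ is invariant and isotropic, $\dim U=\dim\tau=\dim V$, and $U\cap\tau=U_1$.

A covector in $U$ is orthogonal to $U_1$, so it lies in $N^*S\subset\tau$, and hence in $U_1\cap N^*S=0$. Thus $U$ is the graph of a $2$-form $B$. Finally $B|_S=F$, because $U\cap\tau$ projects onto $S$.
\end{proof}

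\section{The local form theorem}\label{sec:proof}

\subsection{Isotropic submanifolds}

We need two consequences of Darboux's theorem. The first rests on a transverse holomorphic symplectic structure, of the kind that Kapustin and Orlov \cite{KO} found on coisotropic branes.

\begin{lem}\label{isotropic}
Let $\Theta$ be a closed complex $2$-form of constant rank on a manifold $C$. Suppose its kernel $K\subset T_\C C$ satisfies $K+\bar K=T_\C C$ at a point $o$. Then every real subspace $W\subset T_oC$ on which $\Theta$ vanishes is the tangent space of a submanifold $\Sigma\ni o$ with $\Theta|_\Sigma=0$.
\end{lem}

\begin{proof}
The bundle $K$ is involutive because $d\Theta=0$, and $K+\bar K=T_\C C$ near $o$. With $q$ as in Theorem \ref{frobenius}, we have $\Theta=\sum_{i<j}\Theta_{ij}\,dq^i\wedge dq^j$. Since $\Lie_V\Theta=0$ for sections $V$ of $K$, the coefficients $\Theta_{ij}$ are killed by $K$, so they are holomorphic functions of $q$. Thus $\Theta$ is the pullback of a holomorphic symplectic form on an open subset of $\C^r$. By the holomorphic Darboux theorem we may assume that the $\Theta_{ij}$ are constant and that $q(o)=0$.

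Regard $q_*W$ as a real linear subspace of $\C^r$. Then $q^{-1}(q_*W)$ is a submanifold on which $\Theta$ vanishes, and its tangent space at $o$ contains $W$. Take for $\Sigma$ any submanifold of it with $T_o\Sigma=W$.
\end{proof}

\begin{lem}\label{extend}
Let $\Sigma\ni o$ be an isotropic submanifold of a real symplectic manifold $G$, and let $W\subset T_oG$ be a Lagrangian subspace containing $T_o\Sigma$. Near $o$, $\Sigma$ lies in a Lagrangian submanifold $\Lambda$ with $T_o\Lambda=W$.
\end{lem}

\begin{proof}
By Darboux's theorem, we may take $G$ to be a cotangent bundle whose zero section passes through $o$ with tangent space $W$. Near $o$, $\Sigma$ projects diffeomorphically onto a submanifold of the base. Choose coordinates $(x,y)$ on the base, centred at $o$, in which this submanifold is $\{y=0\}$. Then $\Sigma$ is the graph over $\{y=0\}$ of a form
\[
\sum_i\alpha_i(x)\,dx^i+\sum_j\beta_j(x)\,dy^j,
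\]
where $\alpha_i$ and $\beta_j$ are $O(|x|^2)$. Isotropy gives $\sum_i\alpha_i\,dx^i=dg$ for some function $g(x)$. Let $\Lambda$ be the graph of $d\bigl(g+\sum_j\beta_jy^j\bigr)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $\dim_\R M=2n$ and $\dim_\R S=2k$. We shrink neighbourhoods without comment. Since $B$-transforms compose additively, we are free to apply several in turn.

\begin{proof}[Proof, part 1: normalization]
\renewcommand{\qedsymbol}{}
Near $p$ the form $H$ is exact, so after a $B$-transform $H=0$ and $dF=0$. Apply Proposition \ref{linear} at $p$, extend the resulting $2$-form to a closed one, and transform by its negative. Now $F_p=0$ and $\II$ preserves $T_pM$. Give $T_pM$ the complex structure $-\II$. Then $T_pS=\tau_p\cap T_pM$ is a complex subspace. Also $T_{0,1}\subset L_p$, so \eqref{at p} holds by the pointwise part of Lemma \ref{recognize}.

By Proposition \ref{analytic}, a further closed $B$-transform, which is the identity at $p$, makes $L$ real analytic in suitable coordinates. Let $(G,o,s,t,\Omega)$ be given by Main Lemma \ref{main lemma}.
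\end{proof}

\begin{proof}[Proof, part 2: lifting the brane]
\renewcommand{\qedsymbol}{}
The manifold $C=s^{-1}(S)$ has dimension $2n+2k$ and carries the closed complex $2$-form
\[
\Theta=\Omega|_C-s^*F .
\]
We check that Lemma \ref{isotropic} applies to it.

First, $\Theta$ has rank at most $2k$ everywhere. At a point of $C$, let $R\subset T_\C G$ be the common kernel of $dt^1,\dots,dt^n$, so that $\dim_\C R\ge3n$. Property (a) defines a linear map
\[
\psi:R\to L,\qquad \psi(V)=s_*V+\xi,\quad\text{where }\iota_V\Omega=s^*\xi .
\]
Since $\ell$ has codimension $n$ in $L$, we have $\dim_\C\psi^{-1}(\ell)\ge2n$. If $\psi(V)\in\ell\subset\tau_\C$, then $s_*V$ is tangent to $S$, so $V$ is tangent to $C$, and
\[
\iota_V\Theta=s^*\bigl(\xi|_S-\iota_{s_*V}F\bigr)=0 .
\]
So the kernel $K$ of $\Theta$ has dimension at least $2n$, as required.

Next, consider the point $o$. By (b), $T_oC=T_pS\oplus T^*_{1,0}$ is a complex vector space. Because $F_p=0$, the form $\Theta_o$ is the restriction of $\Omega_o$, and so it is complex bilinear. Hence $K_o$ contains all vectors of type $(0,1)$, and $K+\bar K=T_\C C$ at $o$. The subspace $T_pS\oplus0$ is isotropic of complex dimension $k$. It meets the kernel of $\Theta_o$ only in $0$, since $\Theta_o((Y,0),(0,\eta))=\eta(Y)$. So $\Theta_o$ has rank at least $2k$. As rank is lower semicontinuous, $\Theta$ has constant rank $2k$ near $o$.

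Lemma \ref{isotropic} now gives a submanifold $\Sigma\subset C$ through $o$ with
\begin{equation}\label{Sigma}
T_o\Sigma=T_pS\oplus0,\qquad \Omega|_\Sigma=(s^*F)|_\Sigma .
\end{equation}
\end{proof}

\begin{proof}[Proof, conclusion]
By (b), the real form $\omega=\operatorname{Im}\Omega$ is symplectic near $o$, and $W=T_pM\oplus0$ is a Lagrangian subspace of $T_oG$. Since $F$ is real, \eqref{Sigma} shows that $\Sigma$ is $\omega$-isotropic. By Lemma \ref{extend}, $\Sigma$ lies near $o$ in an $\omega$-Lagrangian submanifold $\Lambda$ with $T_o\Lambda=W$.

At $o$, the map $s$ restricts to local diffeomorphisms $\Lambda\to M$ and $\Sigma\to S$. So $\Lambda$ is the image of a local section $\sigma$ of $s$ that maps $S$ into $\Sigma$. The $2$-form
\[
B=\sigma^*\Omega
\]
is closed. It is real because $\Lambda$ is Lagrangian, and $B|_S=F$ by \eqref{Sigma}.

The derivative of $t\circ\sigma$ at $p$ is the isomorphism $Y\mapsto Y^{1,0}$. So $t\circ\sigma$ is a chart with values in $\C^n$, and it defines a complex structure near $p$. Let $Y$ be any vector of type $(0,1)$ for this structure. Then $V=\sigma_*Y$ is killed by every $dt^j$, so (a) gives $\iota_V\Omega=s^*\xi$ with $Y+\xi\in L$. Pulling back by $\sigma$ gives $\xi=\iota_YB$. Therefore $e^BY\in L$, that is,
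\[
T_{0,1}\subset e^{-B}L .
\]
The transform $e^{-B}$ keeps $H=0$ and replaces $F$ by $F-B|_S=0$. Lemma \ref{recognize} finishes the proof.
\end{proof}

\begin{rem}
A point $p$ is a brane exactly when $\II$ preserves $T_p^*M$, that is, when $\II$ has complex type at $p$. So the case $S=\{p\}$ of Theorem \ref{main} is the Main Theorem of \cite{Bailey2013}. Together with the splitting theorem of Abouzaid and Boyarchenko \cite{AB}, it gives the local classification at an arbitrary point. In this case one may take $\Sigma=\{o\}$ and omit part 2, so that Theorem \ref{frobenius} is not needed.
\end{rem}

\subsection{Higher-rank branes}

The statement for higher rank follows by the argument of \cite{Gualtieri2010} and \cite{Bailey2017}, which we recall.

\begin{cor}\label{higher}
In the setting of Theorem \ref{main}, let $E\to S$ be a complex vector bundle with a flat $\ell$-connection $\nabla$. After the $B$-transform of that theorem, $E$ is a holomorphic Poisson module near $p$. That is, $E$ is a holomorphic bundle, and
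\[
\nabla_{X+(1+\pi)\xi}=\bar\del_X+\nabla^\pi_\xi\qquad(X\in T_{0,1}S,\ \xi\in N^*_{1,0}S),
\]
where $\nabla^\pi$ is a flat holomorphic connection for the conormal Lie algebroid $N^*_{1,0}S$.
\end{cor}

\begin{proof}
After the transform, $\ell=T_{0,1}S\oplus(1+\pi)N^*_{1,0}S$. In holomorphic coordinates with $S=\{z^{k+1}=\dots=z^n=0\}$, it is framed by $\del/\del\bar z^i$ for $i\le k$ and $\nu^j=(1+\pi)dz^j$ for $j>k$. The restriction of $\nabla$ to $T_{0,1}S$ is flat, so it defines a holomorphic structure on $E$ by the Koszul--Malgrange theorem \cite{KM}. Since $[\del/\del\bar z^i,\nu^j]=0$, each operator $\nabla^\pi_{dz^j}:=\nabla_{\nu^j}$ preserves holomorphic sections. Since $[\nu^j,\nu^l]=(1+\pi)d\{z^j,z^l\}$, flatness of $\nabla$ gives flatness of $\nabla^\pi$.
\end{proof}

\end{document}
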